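\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\begin{document}

\title{A short proof of Shoikhet's rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending the Burns--Krantz theorem, D.~Shoikhet characterized the generators
of semigroups of linear fractional self-mappings of the disk in terms of three
derivatives at a boundary null point. We prove his theorem from the Schwarz
Lemma at the origin, a linear dependence among four functions, and a linear
differential equation. No integral representation, theory of angular
derivatives, or structure theorem for generators is used, and a radial
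expansion suffices. The quantitative version, in a corrected sharp form, and
the versions for self-mappings require one further short lemma.
\end{abstract}

\bigskip

Throughout, $\Delta$ is the open unit disk, $\Pi_{+}$ is the open right
half-plane, and $Hol(D,\Omega)$ stands for the holomorphic functions on $D$
with values in $\Omega$. We abbreviate ``linear fractional transformation'' to
LFT. The Cayley transform of $\Delta$ onto $\Pi_{+}$ is
\begin{equation*}
C(z)=\frac{1+z}{1-z},\qquad \Re C(z)=\frac{1-|z|^{2}}{|1-z|^{2}}.
\end{equation*}

Our starting point is a theorem of D.~M.~Burns and S.~G.~Krantz \cite{BK}.
\medskip

$\blacklozenge$ \textit{If $F\in Hol(\Delta,\Delta)$ and
$F(z)=z+o(|z-1|^{3})$ as $z\to1$, then $F$ is the identity.}
\medskip

The original proof uses the Herglotz representation and Hopf's lemma.
H.~P.~Boas \cite{Bo} gave a brief one from the inequalities of Julia and
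Harnack; for other approaches see \cite{BZZ}, \cite{Zi} and \cite{BKR}.
R.~Tauraso and F.~Vlacci \cite{TV} weakened the hypothesis to a radial one and
brought in the Schwarzian derivative. An analogue for semigroup generators was
found in \cite{ELST}.

D.~Shoikhet \cite{Sh} went on to determine when boundary data of order three
force a mapping, or a whole semigroup, to be linear fractional. The purpose of
this note is to give a short proof of his main rigidity theorem, which is
Theorem~\ref{main} below. We also prove its companions, Theorems~\ref{maps}
and~\ref{quant}; the proof of the main theorem does not depend on them.
References to statements in \cite{Sh} are to the arXiv version.

\begin{definition}
A function $f\in Hol(\Delta,\mathbb{C})$ belongs to $C_{R}^{3}(1)$ if there
are complex numbers, denoted by $f(1),f'(1),f''(1),f'''(1)$, such that
\begin{equation*}
f(r)=\sum_{j=0}^{3}\frac{f^{(j)}(1)}{j!}(r-1)^{j}+o\bigl((1-r)^{3}\bigr),
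\qquad r\to1^{-}.
\end{equation*}
\end{definition}

The class $C_{A}^{3}(1)$ of \cite{Sh} is defined by the same expansion in
every nontangential approach region at $1$. It is therefore contained in
$C_{R}^{3}(1)$, with the same coefficients.
\medskip

$\bullet$ For $0<k\leq\infty$ put $D(1,k)=\{z\in\Delta:\Re C(z)>1/k\}$. This
is a \textbf{horodisk} at $1$ when $k<\infty$, and $D(1,\infty)=\Delta$.
\medskip

$\bullet$ If $F\in C_{R}^{3}(1)$ and $F'(1)\neq0$, the \textbf{boundary
Schwarzian derivative} of $F$ is
\begin{equation*}
S_{F}(1)=\frac{F'''(1)}{F'(1)}-\frac32\left(\frac{F''(1)}{F'(1)}\right)^{2}.
\end{equation*}

We begin with the result for a single mapping.

\begin{theorem}[\cite{Sh}; cf.\ \cite{TV}]\label{maps}
Let $F\in Hol(\Delta,\Delta)\cap C_{R}^{3}(1)$ and $F(1)=1$. Then
$\alpha:=F'(1)$ is positive, and
$a:=\alpha^{-2}\bigl(F''(1)+\alpha(1-\alpha)\bigr)$ satisfies $\Re a\geq0$.
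For any fixed $k\in(0,\infty]$, the mapping $F$ is an LFT if and only if

(i) $\Re C(F(z))\geq\frac{1}{\alpha k}+\Re a$ for all $z\in D(1,k)$, and

(ii) $\Re S_{F}(1)=0$.

\noindent In that case $F$ equals $G:=C^{-1}\circ(\alpha^{-1}C+a)$, which is
an automorphism of $\Delta$ exactly when $\Re a=0$. Condition (i) alone
implies that $S_{F}(1)$ is real and nonpositive and, if $k=\infty$, that
\begin{equation}\label{FG}
|F(z)-G(z)|\leq-\frac{4S_{F}(1)}{3\alpha}\,\frac{|1-z|^{2}}{1-|z|^{2}},
\qquad z\in\Delta.
\end{equation}
\end{theorem}

This combines Theorems 6, 10 and 13 of \cite{Sh}. For finite $k$, condition
(i) appears there as the inclusion of $F(D(1,k))$ in the horodisk with
parameter $k/(1+(k+1)\Re a_{\lambda})$, where
$(k+1)a_{\lambda}=ka+(1-\alpha)/\alpha$. The reciprocal of that parameter is
the right-hand side of (i).

We now pass to semigroups.
\medskip

$\bullet$ A function $f\in Hol(\Delta,\mathbb{C})$ \textbf{generates} the
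semigroup $\{F_{t}\}_{t\geq0}\subset Hol(\Delta,\Delta)$ if, for each
$z\in\Delta$, the curve $u(t)=F_{t}(z)$ solves
\begin{equation*}
\dot u=-f(u),\qquad u(0)=z.
\end{equation*}
By uniqueness for this equation, $f$ determines the mappings $F_{t}$, and
$F_{t+s}=F_{t}\circ F_{s}$. Also $(z-F_{t}(z))/t\to f(z)$ pointwise as
$t\to0^{+}$. This is the usual notion of generator; see \cite{BP}.
\medskip

Here is the main theorem.

\begin{theorem}[{\cite[Theorem 18]{Sh}}]\label{main}
Let $f\in C_{R}^{3}(1)$ with $\beta:=f'(1)$ real. Write
$f(z)=-(1-z)^{2}p(z)$, and suppose that
\begin{equation}\label{m}
m:=\inf_{z\in\Delta}\left[\Re p(z)-\frac{\beta}{2}\,
\frac{1-|z|^{2}}{|1-z|^{2}}\right]\geq0.
\end{equation}
Then $f$ generates a semigroup of LFT's if and only if

(i) $f'(1)-\Re f''(1)\leq2m$, and

(ii) $f'''(1)=0$.

\noindent When this is so, $f$ generates a group of automorphisms of $\Delta$
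if and only if $m=0$.
\end{theorem}

Its quantitative form is as follows.

\begin{theorem}[{cf.\ \cite[Theorem 25]{Sh}}]\label{quant}
Under the hypotheses of Theorem~\ref{main}, $f'(1)-\Re f''(1)\geq2m$, and
\begin{equation}\label{g}
g(z):=f'(1)(z-1)+\tfrac12f''(1)(z-1)^{2}
\end{equation}
generates a semigroup of LFT's. If condition (i) of Theorem~\ref{main} holds,
then $f'''(1)$ is real and nonnegative, and for $z\in\Delta$
\begin{equation}\label{fg}
|f(z)-g(z)|^{2}\leq\frac{f'''(1)}{3}\,\frac{|1-z|^{2}}{1-|z|^{2}}\,
\Re\bigl[(g(z)-f(z))(1-\overline{z})^{2}\bigr].
\end{equation}
\end{theorem}

\begin{remark}
For $f(z)=(z-1)^{3}/(1+z)$ we have $g=0$, $m=0$ and $f'''(1)=3$, and
(\ref{fg}) is an equality throughout $\Delta$. The bound printed in
\cite[Theorem 25]{Sh} has the right-hand side
$\frac16f'''(1)\Re[(f-g)(1-\overline{z})^{2}]/(1-|z|^{2})$. For this $f$ and
$z=0$ it reads $1\leq-\frac12$, so it needs the correction (\ref{fg}). The
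statement of Theorem~\ref{main} is not affected.
\end{remark}

The proof of Theorem~\ref{main} in \cite{Sh} goes through the Riesz--Herglotz
formula, the Julia--Wolff--Carath\'eodory theorem, the Berkson--Porta
representation and the fact that generators form a cone. It also uses, without
proof, the description of generators of linear fractional semigroups
\cite[Theorem 2.3]{BCD}. We need none of these five results.

We keep from \cite{Sh} the remainder $q=(g-f)/(1-z)^{2}$. Conditions (i) and
(ii) say exactly that $\Re q\geq0$ and $q(r)=o(1-r)$, and the Schwarz Lemma at
the origin already forces such a function to vanish. This is Lemma~\ref{lemS},
a classical estimate of Harnack type, which plays the part that Harnack's
inequality plays in \cite{Bo}; the vanishing principle itself is also in
\cite{MV} and \cite{ELST}. The semigroup is then written down in the
half-plane, as is done in \cite{BCD} at a boundary Denjoy--Wolff point; one
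formula serves for every sign of $\beta$. The converse comes from
Lemma~\ref{lemQ}, a form of the classical link between LFT's and the Riccati
equation. It is obtained in \cite{BCD} by differentiating the coefficients of
$F_{t}$, while the argument below needs only pointwise convergence.

\begin{lemma}\label{lemS}
If $h\in Hol(\Delta,\overline{\Pi}_{+})$ is not identically zero, then
$h(0)\neq0$ and
\begin{equation*}
\frac{1-r}{1+r}\leq\frac{|h(r)|}{|h(0)|}\leq\frac{1+r}{1-r},\qquad0\leq r<1.
\end{equation*}
\end{lemma}

\textit{Proof.} We may assume that $h$ is not constant, so that $\Re h>0$ by
the open mapping theorem. Then $(h-h(0))/(h+\overline{h(0)})$ maps $\Delta$
into itself and fixes $0$. By the Schwarz Lemma,
\begin{equation*}
\bigl|\,|h(r)|-|h(0)|\,\bigr|\leq|h(r)-h(0)|
\leq r\bigl(|h(r)|+|h(0)|\bigr),
\end{equation*}
which is the assertion. $\blacksquare$

\begin{lemma}\label{lemQ}
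If $f$ generates a semigroup $\{F_{t}\}_{t\geq0}$ of LFT's, then $f$ is a
polynomial of degree at most two.
\end{lemma}

\textit{Proof.} Clearing the denominator of $F_{t}$ shows that
$1,\,z,\,zF_{t},\,F_{t}$ are linearly dependent. For $t>0$, so are
\begin{equation*}
1,\quad z,\quad zF_{t},\quad(z-F_{t})/t,
\end{equation*}
since they span the same space. Linear dependence survives pointwise limits:
normalize the coefficient vectors to length one and take a convergent
subsequence. Letting $t\to0^{+}$, we see that $1,\,z,\,z^{2},\,f$ are linearly
dependent. The first three are independent, so $f$ lies in their span.
$\blacksquare$
\bigskip

\textbf{Proof of Theorem \ref{main}.} By (\ref{m}) and the upper bound in
Lemma~\ref{lemS}, $p(r)-\frac{\beta}{2}C(r)=O(1/(1-r))$. Hence $f(1)=0$, and
the polynomial $g$ in (\ref{g}) is the second order Taylor polynomial of $f$
at $1$. Put $b=\frac12(f'(1)-f''(1))$. Then
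$g=-(1-z)^{2}\bigl(\frac{\beta}{2}C+b\bigr)$, so the function
\begin{equation*}
q:=\frac{g-f}{(1-z)^{2}}=p-\frac{\beta}{2}C-b
\end{equation*}
satisfies
\begin{equation}\label{q}
\inf_{\Delta}\Re q=m-\Re b,\qquad q(r)=\frac{f'''(1)}{6}(1-r)+o(1-r).
\end{equation}
Thus (i) means that $\Re q\geq0$, and (ii) means that $q(r)=o(1-r)$.

If $f$ generates a semigroup of LFT's, then $f=g$ by Lemma~\ref{lemQ}. So
$q\equiv0$, and (i) and (ii) hold.

Conversely, (i) and (ii) give $q\equiv0$ by the lower bound in
Lemma~\ref{lemS}. So $f=g$ and $\Re b=m\geq0$. The substitution $w=C(u)$ turns
$\dot u=-g(u)$ into $\dot w=\beta w+2b$, whose flow is
\begin{equation}\label{flow}
A_{t}(w)=e^{\beta t}w+2b\int_{0}^{t}e^{\beta s}\,ds.
\end{equation}
This affine mapping takes $\Pi_{+}$ onto the half-plane
$\Re w>2\Re b\int_{0}^{t}e^{\beta s}ds$, which lies in $\Pi_{+}$ for $t\geq0$.
Hence $f$ generates the semigroup of LFT's $F_{t}=C^{-1}\circ A_{t}\circ C$.
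If $m=0$, this formula with $t\in\mathbb{R}$ gives a group of automorphisms.
If $m>0$, no $F_{t}$ with $t>0$ is onto. $\blacksquare$
\bigskip

The main theorem is now proved. For its companions we move the base point of
the Schwarz Lemma to the boundary. The result is Julia's lemma, and we include
its standard proof (cf.\ \cite{Bo}). Below, $x\to+\infty$ through real values.

\begin{lemma}\label{lemJ}
Let $H\in Hol(\Pi_{+},\overline{\Pi}_{+})$.

(a) If $xH(x)\to c\in\mathbb{C}$, then $c\geq0$ and
$|H(w)|^{2}\Re w\leq c\Re H(w)$ on $\Pi_{+}$.

(b) If $x/H(x)\to\alpha\in\mathbb{C}$, then $\alpha>0$ and
$\Re H(w)\geq\alpha^{-1}\Re w$ on $\Pi_{+}$.
\end{lemma}

\textit{Proof.} (a) If $H$ is constant, it is zero. Otherwise $\Re H>0$, and
the Schwarz--Pick Lemma for $\Pi_{+}$ states that
\begin{equation*}
\left|\frac{H(w)-H(x)}{H(w)+\overline{H(x)}}\right|
\leq\left|\frac{w-x}{w+x}\right|.
\end{equation*}
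Subtract the squares of both sides from $1$ and use the identity
$|A+\overline{B}|^{2}-|A-B|^{2}=4\Re A\,\Re B$. This gives
\begin{equation*}
\bigl|H(w)+\overline{H(x)}\bigr|^{2}\Re w
\leq|1+w/x|^{2}\,\Re\bigl(xH(x)\bigr)\,\Re H(w).
\end{equation*}
In the limit, $|H(w)|^{2}\Re w\leq\Re c\,\Re H(w)$; in particular $\Re c>0$.
Setting $w=x$, multiplying by $x$ and passing to the limit again, we get
$|c|^{2}\leq(\Re c)^{2}$. So $c$ is real.

(b) Here $H$ is not constant, so $\Re H>0$. Part (a) applied to $1/H$ gives
$\alpha\geq0$ and $\Re w\leq\alpha\Re H(w)$. $\blacksquare$
\bigskip

\textbf{Proof of Theorem \ref{quant}.} By (\ref{q}), $q(r)\to0$, and therefore
$\Re b\geq m\geq0$. So (\ref{flow}) shows that $g$ generates a semigroup of
LFT's. If (i) holds, Lemma~\ref{lemJ}(a) applies to $H=q\circ C^{-1}$ with
$c=\lim_{r\to1^{-}}C(r)q(r)=f'''(1)/3$. Hence $c\geq0$ and
$|q|^{2}\Re C\leq c\Re q$. Multiplying by $|1-z|^{4}/\Re C(z)$ gives
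(\ref{fg}). $\blacksquare$
\bigskip

\textbf{Proof of Theorem \ref{maps}.} We follow the two steps of Boas's proof
of the Burns--Krantz theorem \cite{Bo}, after a translation. Let
$\Phi=C\circ F\circ C^{-1}$ and $x=C(r)$, so that $x+1=2/(1-r)$ and
$\Phi(x)+1=2/(1-F(r))$. Then $x/\Phi(x)\to\alpha$, and Lemma~\ref{lemJ}(b)
gives $\alpha>0$ and $\Re\Phi(x)\geq x/\alpha$. Taking the reciprocal of the
expansion of $1-F(r)$, we find
\begin{equation*}
\frac{2}{1-F(r)}=\frac{2}{\alpha(1-r)}+\frac{F''(1)}{\alpha^{2}}
-\frac{S_{F}(1)}{3\alpha}(1-r)+o(1-r),
\end{equation*}
that is,
\begin{equation}\label{Phi}
\Phi(x)=\frac{x}{\alpha}+a+\frac{c}{x}+o\left(\frac1x\right),\qquad
c=-\frac{2S_{F}(1)}{3\alpha}.
\end{equation}
It follows that $\Re a\geq0$. The mapping $w\mapsto w/\alpha+a$ takes
$\Pi_{+}$ onto $\{\Re w>\Re a\}$, so $G$ is a self-mapping of $\Delta$, and it
is onto exactly when $\Re a=0$.

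If $F$ is an LFT, then $\Phi$ is an LFT fixing $\infty$, hence affine. By
(\ref{Phi}), $\Phi(w)=w/\alpha+a$ and $c=0$. This gives (i) and (ii).

Conversely, (i) says that
\begin{equation*}
H(w):=\Phi\left(w+\frac1k\right)-\frac{1}{\alpha k}-a
\end{equation*}
has nonnegative real part on $\Pi_{+}$. By (\ref{Phi}) and
Lemma~\ref{lemJ}(b), so does $Q(w):=H(w)-w/\alpha$. Since $xQ(x)\to c$,
Lemma~\ref{lemJ}(a) yields $c\geq0$ and $|Q(w)|\leq c/\Re w$. Thus $S_{F}(1)$
is real and nonpositive. If (ii) also holds, then $Q\equiv0$, so $F=G$ on
$D(1,k)$ and hence on $\Delta$. Finally, for $k=\infty$ we have
\begin{equation*}
|F-G|=\tfrac12|1-F|\,|1-G|\,|Q\circ C|\leq\frac{2c}{\Re C},
\end{equation*}
which is (\ref{FG}). $\blacksquare$
\bigskip

We close with the Burns--Krantz theorem itself, in a radial and continuous
form (cf.\ \cite{TV} and \cite{Sh}). It is the case $\alpha=1$, $a=0$,
$S_{F}(1)=-6\mu$, $k=\infty$ of Theorem~\ref{maps}, in which condition (i)
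holds automatically.

\begin{corollary}
Let $F\in Hol(\Delta,\Delta)$, and suppose that $(r-F(r))/(r-1)^{3}$ has a
finite limit $\mu$ as $r\to1^{-}$. Then $\mu\geq0$ and
\begin{equation*}
|F(z)-z|\leq8\mu\,\frac{|1-z|^{2}}{1-|z|^{2}},\qquad z\in\Delta.
\end{equation*}
In particular, $\mu=0$ only for the identity mapping.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BZZ} L. Baracco, D. Zaitsev and G. Zampieri, A Burns--Krantz type
theorem for domains with corners, \textit{Math. Ann.} \textbf{336} (2006),
491--504.

\bibitem{BP} E. Berkson and H. Porta, Semigroups of analytic functions and
composition operators, \textit{Michigan Math. J.} \textbf{25} (1978),
101--115.

\bibitem{Bo} H. P. Boas, Julius and Julia: mastering the art of the Schwarz
lemma, \textit{Amer. Math. Monthly} \textbf{117} (2010), 770--785.

\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'{\i}az-Madrigal,
Infinitesimal generators associated with semigroups of linear fractional maps,
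\textit{J. Anal. Math.} \textbf{102} (2007), 119--142; arXiv:math/0601665.

\bibitem{BKR} F. Bracci, D. Kraus and O. Roth, A new Schwarz--Pick Lemma at
the boundary and rigidity of holomorphic maps, arXiv:2003.02019.

\bibitem{BK} D. M. Burns and S. G. Krantz, Rigidity of holomorphic mappings
and a new Schwarz lemma at the boundary, \textit{J. Amer. Math. Soc.}
\textbf{7} (1994), 661--676.

\bibitem{ELST} M. Elin, M. Levenshtein, D. Shoikhet and R. Tauraso, Rigidity
of holomorphic generators and one-parameter semigroups, arXiv:math/0512482.

\bibitem{MV} S. Migliorini and F. Vlacci, A new rigidity result for
holomorphic maps, \textit{Indag. Math. (N.S.)} \textbf{13} (2002), 537--549.

\bibitem{Sh} D. Shoikhet, Another look at the Burns--Krantz theorem,
\textit{J. Anal. Math.} \textbf{105} (2008), 19--42; arXiv:math/0702377.

\bibitem{TV} R. Tauraso and F. Vlacci, Rigidity at the boundary for
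holomorphic self-maps of the unit disk, \textit{Complex Variables Theory
Appl.} \textbf{45} (2001), 151--165.

\bibitem{Zi} A. Zimmer, Two boundary rigidity results for holomorphic maps,
arXiv:1810.05669.

\end{thebibliography}
\end{document}
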